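\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subset}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hyp}{\operatorname{H}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title{A sharp estimate for the volume entropy of graph manifolds}
\author{Claude}
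\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed graph manifold with blocks $S_v\times T^{n-2}$. We prove that
$h(g)^2\vol(M,g)>2\pi\sum_v|\chi(S_v)|\,\si_v(g)$ for every Riemannian metric $g$,
where $h(g)$ is the volume entropy and $\si_v(g)$ is the least volume of the fiber
class. In dimension 3 the constant is optimal for each $M$.
\end{abstract}

\section{Introduction}

The blocks of a graph manifold fiber over surfaces, but these surfaces do not fit
together across the separating tori. We show that they nevertheless contribute to the
entropy additively, and with the same constant as a closed surface does.

By a {\it graph manifold} of dimension $n\ge 3$ we mean a closed connected oriented
manifold $M$ which is cut by a finite nonempty collection of disjoint $(n-1)$-tori into
blocks $M_v=S_v\times T^{n-2}$. Here $S_v$ is a compact oriented surface with boundary,
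and $\chi(S_v)<0$. We require that the fibers on the two sides of each torus span
different subspaces of its first real homology. Riemannian metrics need only be
continuous. Let $X$ be the universal covering of $M$ and $\Ga=\pi_1(M)$. The volume
entropy of a metric $g$ is
$$h(g)=\lim_{R\to\infty}\frac1R\ln\vol B_R(x),\qquad x\in X.$$
In nonpositive curvature it is the topological entropy of the geodesic flow \cite{M}.

We call $g$ a {\it NPC metric} if it is smooth on each block, and each block is locally
the product of a nonpositively curved surface with geodesic boundary and a Euclidean
space tangent to the fibers. The fibers of $M_v$ then have a common volume $l_v$. For
$n=3$ every metric of nonpositive curvature has this form after an isotopy, see
\cite{L} and \cite[sect.~1]{B}. If all the surfaces have curvature $-1$, then $g$ is
called a {\it geometrization}. Buyalo \cite{B} proved that $1<h(g)\le 2$ for
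geometrizations in dimension 3.

Our estimate involves no assumption on curvature. Let $\La_v\sub\Ga$ be the fundamental
group of the fiber of $M_v$, and let $N_v=X/\La_v$. We denote by $\si_v(g)$ the infimum
of the volumes of compactly supported integral $(n-2)$-cycles in $N_v$ homologous to the
fiber. For $n=3$ we have $\si_v(g)\ge\sys(M,g)$, the least length of a noncontractible
loop.

\begin{Thm}\label{Thm:main}
Every Riemannian metric $g$ on a graph manifold $M$ of dimension $n\ge3$ satisfies
$$h(g)^2\vol(M,g)>2\pi\sum_v|\chi(S_v)|\,\si_v(g).$$
\end{Thm}

\begin{Cor}\label{Cor:npc}
Every NPC metric $g$ on $M$ satisfies
$$h(g)^2>-\frac{1}{2\vol(M,g)}\int_M\scal_g.$$
In particular, $h(g)>1$ if the surface factors have curvature $\le-1$.
\end{Cor}

The case of geometrizations with $n=3$ is the main theorem of \cite{B}. Both sides of
the last inequality are unchanged by finite coverings. So, as in \cite{B}, the corollary
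extends to all nonpositively curved 3-dimensional graph manifolds with nontrivial
decomposition, whether or not their Seifert blocks are products.

The constants are optimal, even when the manifold is fixed.

\begin{Thm}\label{Thm:sharp}
{\rm(a)} For every 3-dimensional graph manifold $M$,
$$\inf_g\frac{h(g)^2\vol(M,g)}{\sys(M,g)}=2\pi\sum_v|\chi(S_v)|,$$
and the infimum is not attained.

{\rm(b)} If a graph manifold of any dimension carries a NPC metric, then the infimum of
$h(g)$ over its geometrizations equals $1$.
\end{Thm}

We also improve the upper bound.

\begin{Pro}\label{Pro:upper}
Let $g$ be a geometrization of a 3-dimensional graph manifold, or a smooth metric with
nonpositive sectional curvature and $\scal\ge-2$ on any closed 3-manifold. Then
$h(g)\le(\sqrt2+\sqrt{66})/8<6/5$.
\end{Pro}

\begin{Rem}
The model for Theorem~\ref{Thm:main} is Katok's inequality
$h^2\operatorname{area}\ge2\pi|\chi|$ for closed surfaces of negative Euler
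characteristic \cite{K}. The scale invariant product $h^3\vol$ has infimum zero on a
3-dimensional graph manifold \cite{AP}, so some length has to enter the estimate. Other
relations between entropy, volume and systole were found by Sabourau \cite{S} for
aspherical manifolds. For non-geometric 3-manifolds, Cerocchi and Sambusetti \cite{CS}
bound the systole and the volume from below in terms of the entropy and the diameter.
\end{Rem}

\begin{Rem}
We do not know whether the non-strict form of Corollary~\ref{Cor:npc} holds for all
closed nonpositively curved manifolds. In dimension 3 it does hold with the mean of
$-\scal$ replaced by its minimum, by the known formula (\ref{equ:area}) below. Nor do we
claim that Proposition~\ref{Pro:upper} is sharp. A hyperbolic metric with $\scal=-2$ has
$h=2/\sqrt3\approx1.155$, and it is a local maximum of $h$ under the constraint
$\scal\ge-2$ \cite{WZ}. This constraint alone gives no upper bound \cite{KSX}.
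\end{Rem}

Following Besson, Courtois and Gallot \cite{BCG}, we assign to each point of $X$ a
probability measure whose Fisher information is at most $t^2$, where $t>h(g)$. Our
measures come from the Poincar\'e series over walls introduced in \cite{B}. The proof of
Theorem~\ref{Thm:main} then has three steps. (i) The Fisher information dominates a sum
of nonnegative terms, one for each member of any compatible family of partitions into
three parts. This is the key point, and it is proved in sect.~\ref{sect:triangle}.
(ii) Hexagon decompositions of the surfaces $S_v$ provide such a family, and by the
coarea formula each hexagon contributes at least $\pi\si_v$. This is done in
sect.~\ref{sect:sum}. (iii) A definite amount is lost in an adjacent block, which makes
the inequality strict, see sect.~\ref{sect:gap}. Theorem~\ref{Thm:sharp} is proved in
sect.~\ref{sect:collapse} and Proposition~\ref{Pro:upper} in sect.~\ref{sect:upper}.

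\section{Triangle estimate}\label{sect:triangle}

Let $W$ be a countable set. Suppose that numbers $p_w>0$ and vectors $\zeta_w$ of a
Euclidean space are given for $w\in W$, with
$$\sum_wp_w=1,\qquad I:=\sum_w\frac{|\zeta_w|^2}{p_w}<\infty,\qquad\sum_w\zeta_w=0.$$
For a nonempty proper subset $A\sub W$ we denote by $m_A$, $\zeta_A$, $I(A)$ the sums
over $A$ of $p_w$, $\zeta_w$, $|\zeta_w|^2/p_w$ respectively, and we put
$$\phi(A)=\pi\cot(\pi m_A)\,|\zeta_A|^2.$$
Since $\pi\cot\pi m\le1/m$ for $0<m<1$, the Cauchy--Schwarz inequality gives the second
of the relations
\begin{equation}\label{equ:phi}
\phi(W\sm A)=-\phi(A),\qquad\phi(A)\le I(A).
\end{equation}
A {\it triple} is a partition $P=\{B_1,B_2,B_3\}$ of $W$ into nonempty sets. We write
$m_i=m_{B_i}$, $\zeta_i=\zeta_{B_i}$ and
$$D(P)=\phi(B_1)+\phi(B_2)+\phi(B_3).$$
The first estimate below is the Neuberg--Pedoe inequality \cite{P}. The same quadratic
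form expresses the concavity of the volume of ideal tetrahedra, cf.~\cite{R}.

\begin{Lem}\label{Lem:triangle}
For any triple $P$ and any numbering of its parts,
$$D(P)\ge2\pi|\zeta_1\wedge\zeta_2|,\qquad
D(P)\ge\pi\sin(\pi m_2)\sin(\pi m_3)\,|\zeta_1|^2.$$
\end{Lem}

\begin{proof}
Put $c_i=\cot\pi m_i$. Since $m_1+m_2+m_3=1$, we have $c_1c_2+c_2c_3+c_3c_1=1$ and
$$c:=c_2+c_3=\frac{\sin\pi m_1}{\sin\pi m_2\sin\pi m_3}>0.$$
Substituting $\zeta_3=-\zeta_1-\zeta_2$ and using $c(c_1+c_3)=1+c_3^2$, we obtain
$$cD(P)/\pi=|\zeta_1|^2+|c_3\zeta_1+c\zeta_2|^2.$$
The right hand side is at least $|\zeta_1|^2$. It is also at least
$2|\zeta_1\wedge(c_3\zeta_1+c\zeta_2)|=2c|\zeta_1\wedge\zeta_2|$.
\end{proof}

We say that two triples are {\it compatible} if a part of the first and a part of the
second together cover $W$.

\begin{Lem}\label{Lem:add}
For any family $\{P_j\}$ of pairwise compatible triples, $\sum_jD(P_j)\le I$.
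\end{Lem}

\begin{proof}
The terms are nonnegative, so we may assume that the family is finite. Fix $w_0\in W$
and put $W_0=W\sm\{w_0\}$. For nonempty $A\sub W_0$ let $J(A)=I(A)-\phi(A)\ge0$. If
$A',A''\sub W_0$ are disjoint and nonempty, then by (\ref{equ:phi})
\begin{equation}\label{equ:J}
J(A'\cup A'')-J(A')-J(A'')=D(\{A',A'',W\sm(A'\cup A'')\})\ge0.
\end{equation}
Hence $\sum_iJ(A_i)\le J(A)$ for any finite collection of disjoint nonempty subsets
$A_i\sub A$.

Let $E_j'$, $E_j''$ be the two parts of $P_j$ which do not contain $w_0$. We call them
the halves of $E_j=E_j'\cup E_j''$. For $i\ne j$, take parts of $P_i$ and $P_j$ which
cover $W$. If both contain $w_0$, then $E_i\cap E_j=\emptyset$. Otherwise one of the
sets $E_i$, $E_j$ lies in a half of the other.

We claim that
$$\sum_{j:\,E_j\sub A}D(P_j)\le J(A)$$
for every nonempty $A\sub W_0$, and we argue by induction on the number of terms. The
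case of no terms is clear. Let $E_j$ be maximal among the sets $E_i\sub A$. Every other
$E_i\sub E_j$ lies in $E_j'$ or in $E_j''$. The inductive assumption and (\ref{equ:J})
give
$$\sum_{i:\,E_i\sub E_j}D(P_i)\le D(P_j)+J(E_j')+J(E_j'')=J(E_j).$$
The maximal sets are pairwise disjoint, and summing over them proves the claim. Finally,
$J(W_0)=I(W_0)+\phi(\{w_0\})\le I$ by (\ref{equ:phi}).
\end{proof}

\section{Summation procedure}\label{sect:sum}

In this section and the next, $g$ is an arbitrary metric on $M$, $h=h(g)$ and
$\si_v=\si_v(g)$.

\subsection{Weights on the set of walls}

The covering $X$ is contractible. The lifts of the separating tori are called
{\it walls}, and $W$ is the set of all walls. They cut $X$ into blocks, and the dual
graph is a tree. We use the same index for a block of $X$ and for the block of $M$ which
it covers. As a smooth manifold, a block is $X_v=F_v\times\R^{n-2}$, where $F_v$ is the
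universal covering of $S_v$. Its stabilizer is $\Ga_v=\pi_1(S_v)\times\La_v$. We
identify the walls of $X_v$ with the boundary lines of $F_v$.

For a wall $a$ of $X_v$, let $Y_{v,a}$ be the closed half-space bounded by $a$ which
does not contain $X_v$. Let $A_{v,a}\sub W$ be the set of walls lying in $Y_{v,a}$,
including $a$. For fixed $v$ the sets $A_{v,a}$ form a partition of $W$. If $a$ is
common to $X_v$ and $X_{v'}$, then $W\sm A_{v,a}\sub A_{v',a}$.

Fix $t\in(h,h+1]$ and $s\in(h,t)$. We mollify the functions $\dist(\cdot,w)$ in the
lifts of a finite atlas of $M$ and patch the results by a partition of unity. This gives
smooth functions $\rho_w$ on $X$ with
$$\rho_{\ga w}\circ\ga=\rho_w\quad(\ga\in\Ga),\qquad
|\rho_w-\dist(\cdot,w)|\le1,\qquad|d\rho_w|\le t/s,$$
whose derivatives of each positive order are bounded uniformly in $w$. Distinct walls
are a definite distance apart, so the number of walls meeting $B_R(x)$ is at most a
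constant times $\vol B_{R+1}(x)$. Since $s>h$, the series $Z=\sum_we^{-s\rho_w}$
converges locally uniformly with all its derivatives. We put
$$p_w=e^{-s\rho_w}/Z,\qquad\zeta_w=dp_w,$$
and apply sect.~\ref{sect:triangle} at each point of $X$. The functions $m_A$ are smooth
and $\zeta_A=dm_A$. From $d\ln p_w=-s(d\rho_w-\sum_up_u\,d\rho_u)$ we obtain
\begin{equation}\label{equ:fisher}
I=s^2\Big(\sum_wp_w|d\rho_w|^2-\Big|\sum_wp_w\,d\rho_w\Big|^2\Big)\le t^2,
\qquad|dm_A|\le2t\,m_A.
\end{equation}
By cocompactness,
\begin{equation}\label{equ:tail}
\sup_{x\in X}\sum_{w:\,\dist(x,w)>R}p_w(x)\to0\qquad\text{as }R\to\infty.
\end{equation}

\subsection{Triples defined by hexagons}

Cut each $S_v$ along disjoint arcs into $2|\chi(S_v)|$ hexagons, whose sides are
alternately arcs and boundary segments. Lift these decompositions to all the surfaces
$F_v$, and give the boundary lines of $F_v$ the boundary orientation.

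The closure of the complement to a hexagon $z\sub F_v$ consists of three {\it branches}
$F^1,F^2,F^3$. Three boundary lines $a_1,a_2,a_3$ meet $z$, and any other line lies in a
single branch. We take indices modulo 3 and choose them so that $a_i$ runs from
$F^{i-1}$ along $z$ into $F^i$. Let $B_i$ be the union of the sets $A_{v,a}$ over all
lines $a$ whose forward ray eventually lies in $F^i$. Then $P_z=\{B_1,B_2,B_3\}$ is a
triple, $a_i\in B_i$, and
\begin{equation}\label{equ:branch}
\text{every line $a$ meeting $F^i$ satisfies }A_{v,a}\sub B_i\cup B_{i+1}.
\end{equation}

The triples of distinct hexagons $z\sub F_v$, $z'\sub F_{v'}$ are compatible. If $v=v'$,
take the branch of $z$ containing $z'$ and the branch of $z'$ containing $z$. Every line
ends in at least one of them, so the corresponding parts cover $W$. If $v\ne v'$, let
$a$ be the wall of $X_v$ facing $X_{v'}$, and let $a'$ be the wall of $X_{v'}$ facing
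$X_v$. Then $A_{v,a}\cup A_{v',a'}=W$, and these two sets lie in parts of $P_z$ and
$P_{z'}$ respectively.

Put $D_z=D(P_z)$. By Lemma~\ref{Lem:add} and (\ref{equ:fisher}), we have
$\sum_zD_z\le t^2$ on $X$, where the sum is over the hexagons of all blocks. The
construction is $\Ga$-equivariant, and the stabilizer of $z\sub F_v$ is $\La_v$.
Integration over a fundamental domain of $\Ga$ therefore gives
\begin{equation}\label{equ:sum}
t^2\vol(M,g)\ge\sum_v\sum_z\int_{N_v}D_z.
\end{equation}
Here $v$ runs over the blocks of $M$, and $z$ over one lift of each of the
$2|\chi(S_v)|$ hexagons of $S_v$.

\subsection{Fibers as level sets}

Fix a hexagon $z\sub F_v$. The functions $m_i=m_{B_i}$ are $\La_v$-invariant and define
a smooth map
$$m=(m_1,m_2,m_3):N_v\to\De=\{y\in\R^3:\ y_i\ge0,\ y_1+y_2+y_3=1\}.$$

\begin{Pro}\label{Pro:level}
For each regular value $y$ in the interior of $\De$, the set $m^{-1}(y)$ is a closed
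submanifold which, suitably oriented, is homologous in $N_v$ to the fiber.
\end{Pro}

\begin{proof}
Choose a continuous map $q:F_v\to\De$ which sends each line belonging to $B_i$ to the
$i$-th vertex, the branch $F^i$ into the side $\{y_{i+2}=0\}$, and the interior of $z$
diffeomorphically onto the interior of $\De$. It exists by (\ref{equ:branch}) and the
Tietze theorem. Extend $q$ to $X$, making it constant along the factors $\R^{n-2}$ of
$X_v$ and on each $Y_{v,a}$. It descends to $N_v$, where $q^{-1}(y)$ is a fiber.

Take $0<\eta<\min_iy_i$, and choose $R$ so that the supremum in (\ref{equ:tail}) is less
than $\eta$. We claim that at each point outside a compact subset of $N_v$ there is an
index $j$ with $q_j=0$ and $m_j<\eta$. Let $x\in X$.

If $\dist(x,X_v)>R$, then $x$ lies in some $Y_{v,a}$, say with $a\in B_i$. All walls
within distance $R$ of $x$ belong to $A_{v,a}$, and any $j\ne i$ will do.

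Otherwise choose $x'\in X_v$ with $\dist(x,x')\le R$. The group $\Ga_v$ acts properly on
$X$ and cocompactly on $X_v$. So if the projection of $x'$ to $F_v$ is outside a
suitable compact set, then all points of $X_v$ within distance $2R$ of $x'$ project to
one branch $F^i$. In this case $x$ lies over $F^i$, or in $Y_{v,a}$ for a line $a$
meeting $F^i$. Likewise, each wall within distance $R$ of $x$ belongs to $A_{v,a}$ for
such a line $a$. By (\ref{equ:branch}), $j=i+2$ will do. The remaining points have
relatively compact image in $N_v$, which proves the claim.

Thus the preimage of $y$ under the linear homotopy from $q$ to $m$ is compact.
Consequently, $q$ and $m$ pull back the generator of $H^2(\De,\De\sm\{y\})$ to the same
class in $H^2_c(N_v)$. This class is Poincar\'e dual to both $q^{-1}(y)$ and
$m^{-1}(y)$.
\end{proof}

We call a bounded Borel function $\psi\ge0$ on $N_v$ {\it admissible} if
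$\int_\Si\psi\ge\si_v$ for every closed oriented submanifold $\Si$ homologous to the
fiber. In the coordinates $y_1,y_2$ the triangle $\De$ has area $1/2$.
Lemma~\ref{Lem:triangle}, the coarea formula, Sard's theorem and
Proposition~\ref{Pro:level} give, for any admissible $\psi$,
\begin{equation}\label{equ:coarea}
\int_{N_v}\psi D_z\ge2\pi\int_{N_v}\psi\,|dm_1\wedge dm_2|
=2\pi\int_\De\Big(\int_{m^{-1}(y)}\psi\Big)dy_1dy_2\ge\pi\si_v.
\end{equation}
Taking $\psi=1$, substituting in (\ref{equ:sum}) and letting $t\to h$, we obtain
Theorem~\ref{Thm:main} with $\ge$ in place of $>$.

\section{Gap argument}\label{sect:gap}

We keep the hexagon $z\sub F_v$ fixed and improve (\ref{equ:coarea}) by an amount
independent of $t$. Put $k=n-2$. For a compact set $K$ we denote by $K_r$ its closed
$r$-neighborhood and by $1_K$ its characteristic function.

\begin{Lem}\label{Lem:adm}
There is $R>0$ with the following property. If $K\sub N_v$ is compact and every
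$k$-cycle in $K_R$ is null-homologous in $N_v$, then $\psi=1-\frac121_K$ is admissible.
\end{Lem}

\begin{proof}
Let $\Si$ be a closed submanifold homologous to the fiber, and put
$V(r)=\vol(\Si\cap K_r)$. We may assume that $\vol\Si\le2\si_v$ and $V(0)>0$. For
almost every $r$, the boundary of $\Si\cap K_r$ is an integral $(k-1)$-cycle of mass at
most $V'(r)$.

We use the isoperimetric inequality of Federer and Fleming \cite{FF}. It says that for
$k\ge2$, an integral $(k-1)$-cycle of sufficiently small mass $\mu$ in a covering of $M$
bounds a chain of mass at most $C\mu^{k/(k-1)}$ in the 1-neighborhood of its support,
with constants depending only on $(M,g)$. For $k=1$, an integral $0$-cycle of mass less
than 1 is zero. So in all cases there is $c=c(M,g)>0$ such that, for almost every $r$
with
\begin{equation}\label{equ:slice}
V'(r)\le c\min\{1,V(r)\}^{(k-1)/k},
\end{equation}
the boundary of $\Si\cap K_r$ bounds a chain $Q$ in $K_{r+1}$ of mass at most $V(r)/2$.

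If (\ref{equ:slice}) fails almost everywhere on $[0,R-1]$, then $V^{1/k}$ grows with
rate at least $c/k$ until it reaches 1, and afterwards $V$ grows with rate at least $c$.
For $R$ large in terms of $c$, $k$ and $\si_v$, this contradicts $V\le2\si_v$. Hence
there is $r\le R-1$ for which $Q$ exists. The cycle $(\Si\cap K_r)-Q$ lies in $K_R$ and
is null-homologous. So replacing $\Si\cap K_r$ by $Q$ preserves the class of $\Si$, and
$$\si_v\le\vol\Si-V(r)/2\le\vol\Si-V(0)/2=\int_\Si\psi.\qedhere$$
\end{proof}

\begin{Lem}\label{Lem:harnack}
On each compact subset of $X$, the functions $m_1,m_2,m_3$ have a positive lower bound
independent of $t\in(h,h+1]$.
\end{Lem}

\begin{proof}
Each $B_i$ contains a set $A=A_{v,a}$. Let $X_{v'}$ be the other block adjacent to $a$,
and take $\alpha\in\Ga_{v'}$ with $\alpha a\ne a$. The complements of $A$ and $\alpha A$
lie in the disjoint sets $A_{v',a}$ and $A_{v',\alpha a}$, so $A\cup\alpha A=W$. By
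equivariance and (\ref{equ:fisher}),
$$1\le m_A(x)+m_A(\alpha^{-1}x)\le
\big(1+e^{2t\dist(x,\alpha^{-1}x)}\big)\,m_A(x).\qedhere$$
\end{proof}

\begin{Lem}\label{Lem:gap}
There are a compact set $K\sub N_v$ and a constant $c_0>0$, both independent of $t$,
such that $1-\frac121_K$ is admissible and $\int_KD_z\ge c_0$.
\end{Lem}

\begin{proof}
Let $a=a_1\in B_1$, and let $X_{v'}$ be the other block adjacent to $a$. The stabilizer
of this wall is $\langle\beta\rangle\times\La_{v'}$ with $\beta\in\pi_1(S_{v'})$, and it
contains $\La_v$. By the condition on the fibers of adjacent blocks, the group
$\La_0=\La_v\cap\La_{v'}$ has rank less than $k$. Choose $\ga\in\pi_1(S_{v'})$ not
commuting with $\beta$. Then $\beta$ and $\ga$ form a basis of a free group. Take
$x_0\in X$ and an open ball $U$ containing $x_0$ and $\ga x_0$. For integers $j_0<j_1$
to be chosen, let
$$L=\bigcup_{j=j_0}^{j_1}\ga^j\overline U,$$
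and let $K$ be the image of $L$ in $N_v$.

Take $R$ from Lemma~\ref{Lem:adm}, and suppose that $\la L_R$ meets $L_R$ for some
$\la\in\La_v$. Then for some $i,j\ge j_0$ the element $\ga^{-j}\la\ga^i$ belongs to a
finite subset of $\Ga_{v'}$ which depends only on $U$ and $R$. Its projection to
$\pi_1(S_{v'})$ is $\ga^{-j}\beta^e\ga^i$, where $e\ne0$ unless $\la\in\La_0$. For
$e\ne0$ this element determines $i$ and $j$. So if $j_0$ is large enough, then
necessarily $\la\in\La_0$. We fix such a $j_0$. For any $j_1$, the set $K_R$ now lifts
to $X/\La_0$. Since $H_k(X/\La_0)=H_k(\La_0)=0$, Lemma~\ref{Lem:adm} applies to $K$.

Next, $B_2\sub W\sm A_{v,a}\sub A_{v',a}$, and the walls $\ga^{-j}a$ of $X_{v'}$ are
distinct. Hence the sets $\ga^{-j}B_2$ are disjoint, and
$$\sum_jm_2(\ga^jx_0)=\sum_jm_{\ga^{-j}B_2}(x_0)\le1.$$
By Lemma~\ref{Lem:harnack}, $m_2(\ga^{j_0}x_0)\ge c_1$ with $c_1>0$ independent of $t$.
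Fix $j_1\ge j_0+2/c_1$. Then for each $t$ there is $j\in(j_0,j_1]$ with
$m_2(\ga^jx_0)\le c_1/2$.

These points lie in the connected open set $\bigcup_{j=j_0}^{j_1}\ga^jU$, and $m_2$ is
$2(h+1)$-Lipschitz. It follows that $\int_L|dm_2|^2$ has a positive lower bound
independent of $t$. Indeed, otherwise the Arzel\`a--Ascoli theorem would give a limit
function which is constant on this open set and yet takes different values at two of the
points $\ga^jx_0$.

By Lemma~\ref{Lem:triangle}, $D_z\ge\pi\sin(\pi m_1)\sin(\pi m_3)|dm_2|^2$, and by
Lemma~\ref{Lem:harnack} the sines have a uniform positive lower bound on $L$. Since the
projection $L\to K$ has bounded multiplicity, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
With $\psi=1-\frac121_K$, inequality (\ref{equ:coarea}) and Lemma~\ref{Lem:gap} give
$$\int_{N_v}D_z=\int_{N_v}\psi D_z+\frac12\int_KD_z\ge\pi\si_v+\frac{c_0}2.$$
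For all the other hexagons we use (\ref{equ:coarea}) with $\psi=1$. Letting $t\to h$ in
(\ref{equ:sum}), we obtain
$$h^2\vol(M,g)\ge2\pi\sum_v|\chi(S_v)|\,\si_v+\frac{c_0}2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:npc}]
For a NPC metric, $X$ is a CAT(0) space, and each block is convex and isometric to a
product $F_v\times\R^{n-2}$. The nearest point projection to $X_v$, followed by the
projection to $\R^{n-2}$, descends to a 1-Lipschitz retraction of $N_v$ onto a fiber.
Hence $\si_v=l_v$. By the Gauss--Bonnet formula,
$-\frac12\int_{M_v}\scal=2\pi|\chi(S_v)|\,l_v$, and Theorem~\ref{Thm:main} applies.
\end{proof}

\section{Collapsing construction}\label{sect:collapse}

We consider metrics $g_\ep$ on $M$ of the following kind. The universal covering of each
block is isometric to $F_v\times\R^{n-2}$, where $F_v\sub\hyp^2$ covers a hyperbolic
surface whose boundary geodesics have length $O(\ep)$. Adjacent blocks of $X$ are joined
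by {\it necks}. A neck is either a single flat wall, or a strip $[0,1]\times\R^{n-1}$
with a metric $du^2+g_u$, where $g_u$ is a continuous family of Euclidean metrics. Up to
isometry, the necks do not depend on $\ep$.

\begin{Lem}\label{Lem:collapse}
For such metrics, $\limsup_{\ep\to0}h(g_\ep)\le1$.
\end{Lem}

\begin{proof}
By the collar lemma \cite[Ch.~4]{Bu}, the least distance $\de$ between distinct boundary
flats of a block tends to infinity as $\ep\to0$. In each boundary flat choose a maximal
1-separated set, and call its points marked. For $x,y$ in one block or in one neck, let
$|x-y|$ be the intrinsic distance there.

Fix $t>1$. Balls of radius $R\ge1$ in $\hyp^2\times\R^{n-2}$ have volume
$O(R^{n-2}e^R)$, and necks have polynomial growth. So there are $C$ independent of $\ep$
and $\kappa=\kappa(\ep)\to0$ with the following properties.
\begin{itemize}
\item For $x$ in a block, the integral of $e^{-t|x-y|}$ over the block is at most $C$.
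\item For $x$ in a block or a neck, the sum of $e^{-t|x-y|}$ over its marked points is
at most $C$.
\item In a block, the part of this sum with $|x-y|\ge\de$ is at most $\kappa$.
\end{itemize}

Let $x,y$ be interior points of blocks. A shortest path from $x$ to $y$ visits a
sequence of $r\ge0$ necks, where consecutive contacts with the same neck count as one
visit. Let $x_i$ and $y_i$ be the first and the last point of the $i$-th visit. Between
them the path stays in the neck and the two adjacent blocks. Nearest point projections
in these blocks retract this union onto the neck without increasing lengths, so this
part of the path has length at least $|x_i-y_i|$. From $y_i$ to $x_{i+1}$ the path
crosses a block between distinct flats. Thus
$$\dist(x,y)\ge|x-x_1|+|x_1-y_1|+|y_1-x_2|+\dots+|y_r-y|.$$
Moving each $x_i,y_i$ to a nearest marked point of its flat changes the sum by at most
$4r$. A marked point lies in at most two blocks. Summing over all sequences of marked
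points, we see that the integral of $e^{-t\dist(x,y)}$ over the union of all blocks is
at most
$$C+\sum_{r\ge1}e^{4tr}\cdot C\cdot C^r(2\kappa)^{r-1}\cdot2C.$$
This is finite for small $\ep$. The union of the blocks is $\Ga$-invariant and has
nonempty interior, so $h(g_\ep)\le t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:sharp}]
(a) The lower bound, with strict inequality for each metric, follows from
Theorem~\ref{Thm:main} and $\si_v\ge\sys$.

For the upper bound, give $S_v$ a hyperbolic metric in which the boundary geodesics and
all curves of a pants decomposition have length $\ep$. For small $\ep$ there are no
shorter closed geodesics, by the collar lemma. Give $M_v$ the product metric with a
circle of length $\ep$. We may assume that the gluing maps are affine in the product
coordinates. Each separating torus then inherits flat metrics $\ep^2g_0$ and $\ep^2g_1$
from its two sides, where $g_0$, $g_1$ have systole 1 and do not depend on $\ep$. Insert
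$[0,1]\times T^2$ with the metric
$$du^2+\ep^2g_u,\qquad g_u=(1-u)g_0+ug_1,$$
and note that $g_u$ has systole at least 1. Lemma~\ref{Lem:collapse} applies to the
resulting metrics $g_\ep$, and
$$\vol(M,g_\ep)=2\pi\ep\sum_v|\chi(S_v)|+O(\ep^2).$$
A loop of length at most $\ep$ either lies in a block, or stays within distance $\ep$ of
a slice $u=u_0$. In the second region the metric is $(1+O(\ep))$-bi-Lipschitz to the
product $du^2+\ep^2g_{u_0}$. Hence $\sys(M,g_\ep)\ge\ep(1-O(\ep))$, which proves (a).
The infimum over smooth metrics is the same, since entropy, volume and systole are
continuous under uniform approximation of the metric.

(b) Start with a NPC metric. The group $\Ga_v$ centralizes $\La_v$, so it acts on the
Euclidean factor of $X_v$ by translations. Multiply these translations by $\ep$, and
replace the metric of $S_v$ by a hyperbolic one whose boundary geodesics are $\ep$ times
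as long as before. Every boundary torus is thereby rescaled by the factor $\ep$. So the
old gluing maps are again isometries, and we obtain a geometrization $g_\ep$. By
Corollary~\ref{Cor:npc} and Lemma~\ref{Lem:collapse}, $h(g_\ep)>1$ and $h(g_\ep)\to1$.
\end{proof}

\section{Upper estimate}\label{sect:upper}

\begin{proof}[Proof of Proposition~\ref{Pro:upper}]
First let $g$ be smooth. Let $A(r)$ be the area of the sphere $S_r$ about a fixed point
of the universal covering. Denote by $\nu$ its unit normal, by $k_1,k_2\ge0$ its
principal curvatures, and by $K_T\le0$ the ambient sectional curvature of its tangent
plane. The variation formulas for the area are
$$A'=\int_{S_r}(k_1+k_2),\qquad A''=\int_{S_r}\big(2k_1k_2-\Ric(\nu,\nu)\big).$$
We have $\Ric(\nu,\nu)=\frac12\scal-K_T$, and $\int_{S_r}(k_1k_2+K_T)=4\pi$ by
Gauss--Bonnet. Therefore
\begin{equation}\label{equ:area}
A''=4\pi+\int_{S_r}\Big(k_1k_2-\frac12\scal\Big).
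\end{equation}
This formula is known, see \cite[Corollary~3.2]{G} and compare \cite{Kn}.

The same expression for the Ricci curvature gives $\Ric\ge-1$. Hence
$k_1+k_2\le\sqrt2\coth(r/\sqrt2)$ by Laplacian comparison. Let $b>\sqrt2/4$. For large
$r$ we have $k_1k_2\le\frac14(k_1+k_2)^2\le b(k_1+k_2)$, so by (\ref{equ:area}) the
function $y=A+4\pi$ satisfies $y''\le by'+y$. If $\la$ is the positive root of
$\la^2=b\la+1$, this means that $(y'+y/\la)'\le\la(y'+y/\la)$. Since $y'\ge0$, we get
$y=O(e^{\la r})$ and $h(g)\le\la$. As $b\to\sqrt2/4$, the root $\la$ tends to
$(\sqrt2+\sqrt{66})/8$.

Now let $g$ be a geometrization. In a collar of a boundary geodesic, the metric of $S_v$
is $du^2+\cosh^2u\,d\theta^2$. Choose a smooth function $\omega$ with $0\le\omega\le1$
which vanishes near $0$ and equals $1$ for $u\ge\eta$. Let $f''=\omega f$, $f(0)=1$,
$f'(0)=0$. For $u\ge\eta$ we have $f(u)=\mu\cosh(u-u_0)$, where $\mu\to1$ and $u_0\to0$
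as $\eta\to0$. Replace each collar by the one with warping function $f/\mu$. This
multiplies all boundary lengths by $1/\mu$, so we multiply the translations along the
fibers by $1/\mu$ as well and glue the blocks as before. The new metric is flat near the
tori and is smooth, with nonpositive curvature and $\scal\ge-2$. Its bi-Lipschitz
distance from $g$ tends to zero as $\eta\to0$, so the estimate passes to $g$.
\end{proof}

\end{document}
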